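\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Informal Statement of Theorems}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SOS}{\mathrm{SOS}}

\begin{document}

\title[Tightness beyond exact recovery]{Tightness of convex relaxations beyond exact recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard semidefinite relaxation for $\ZZ_2$ Synchronization is known to be tight down to the exact recovery threshold, where the maximum likelihood estimator stops being the planted vector. We determine how much further convex relaxations can go.

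On an Erd\H{o}s--R\'enyi graph with $n$ nodes and average degree $d$, exact recovery requires a signal-to-noise ratio $\lambda$ of order $\sqrt{\log n}$. We show that the relaxation with triangle inequalities is tight, with high probability, as soon as $\lambda\ge\sqrt{\log d}+C$. Conversely, if $C\le\lambda\le\sqrt{\log d}-1$ and $d\le n^{1/100}$, then even the sum-of-squares relaxation of degree $n/d^{16}$ is not tight. All levels of the hierarchy in between thus share one threshold, which depends on the degree of the graph and not on its size.
\end{abstract}

\maketitle

\section{Introduction}

In 1987, Boppana~\cite{Boppana} showed that an eigenvalue bound solves the NP-hard minimum bisection problem exactly on random graphs with a sufficiently pronounced planted bisection. Tightness of convex relaxations on random inputs has been studied intensively ever since. A high point of this work is the theorem of Bandeira~\cite{Bandeira} and of Hajek, Wu and Xu~\cite{HWX,HWX2}, following~\cite{ABBS,ABH}, that a semidefinite program recovers the planted labels in the Stochastic Block Model and in $\ZZ_2$ Synchronization whenever this is statistically possible.

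These proofs guess the optimizer, namely the planted vector, and build a dual certificate for it. They say nothing once the maximum likelihood estimator (MLE) makes a single mistake, although it is then still an excellent estimator. Bandeira, Khoo and Singer~\cite{BKS} asked for an explanation of tightness in situations where the MLE is not the ground truth, and~\cite{Bandeira} closes by asking which semidefinite relaxations enjoy optimal guarantees. This paper locates the limit of tightness, for essentially the whole sum-of-squares hierarchy, in the following model from~\cite{ABBS,Bandeira}.

\begin{definition}[$\ZZ_2$ Synchronization]\label{def:model}
Let $z\in\{\pm1\}^n$, $1\le d\le n$ and $0\le\eps<\frac12$. Each pair $ij$ is an edge of a graph $G$ independently with probability $d/n$. On each edge, independently, $Y_{ij}=z_iz_j$ with probability $1-\eps$ and $Y_{ij}=-z_iz_j$ otherwise. All other entries of $Y$ are zero. The signal-to-noise ratio is
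\[
\lambda=(1-2\eps)\sqrt d .
\]
\end{definition}

An MLE is a maximizer of
\begin{equation}\label{eq:ML}
\OPT=\max_{x\in\{\pm1\}^n}H(x),\qquad H(x)=\sum_{i<j}Y_{ij}x_ix_j .
\end{equation}
The relaxation of Goemans and Williamson~\cite{GW} replaces $xx^T$ by a positive semidefinite matrix with unit diagonal. We add the triangle inequalities, as in~\cite{ARV}:
\begin{equation}\label{eq:SDP}
\begin{array}{cl}
\max & \sum_{i<j}Y_{ij}X_{ij}\\
\text{s.t.} & X\succeq0,\quad X_{ii}=1,\\
& |X_{ik}-X_{jk}|\le1-X_{ij},\quad |X_{ik}+X_{jk}|\le 1+X_{ij}\quad\text{for all }i,j,k.
\end{array}
\end{equation}
A relaxation is \emph{tight} if its value is $\OPT$. We do not ask for a unique solution, since \eqref{eq:ML} may have many.

Two thresholds are known for this model. One can find a vector correlated with $z$ when $\lambda>1$, and not when $\lambda<1$~\cite{LMX,SKLZ}. The threshold for exact recovery is $d(\sqrt{1-\eps}-\sqrt\eps)^2=\log n$~\cite{ABBS,HWX2}, which reads $\lambda^2\approx2\log n$ for $\eps$ near $\frac12$. We find a third one between them.

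\begin{theorem*}[\ref{thm:tight} and \ref{thm:gap}]
The threshold for tightness is
\[
\lambda=\sqrt{\log d}+O(1).
\]
Above it, \eqref{eq:SDP} is tight with high probability. Below it, provided that $\lambda$ is not too small and the graph is sparse, no sum-of-squares relaxation of degree up to $n/d^{16}$ is tight.
\end{theorem*}

For the logarithmic degrees considered in~\cite{Bandeira}, the relaxation therefore computes the MLE down to $\lambda^2\approx\log\log n$, instead of $2\log n$.

The quantity behind the threshold is again the diagonal of a Laplacian matrix. The dual certificate for the Goemans--Williamson relaxation at $x$ is a signed Laplacian whose diagonal entries are the \emph{local fields}
\[
h_i(x)=x_i\sum_jY_{ij}x_j .
\]
The principle of~\cite{Bandeira} is that the smallest diagonal entry decides whether this certificate works. In particular, one non-isolated node with zero field ruins it. For stronger relaxations, isolated occurrences of such nodes are harmless. What matters is the number of them adjacent to a typical node, which is of order
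\begin{equation}\label{eq:chi}
\chi=\sqrt d\,e^{-\lambda^2/2}.
\end{equation}
The threshold is where $\chi$ crosses $1$.

The closest earlier result is due to Coja-Oghlan~\cite{CO}. For the planted bisection model, he gave an algorithm that finds and certifies a minimum bisection when, in our notation, $\lambda\ge C\sqrt{\log d}$ for a sufficiently large $C$; see also~\cite{CCKS}. It finds a well-behaved core by spectral methods and solves the small remaining components by exhaustive search, a scheme that goes back to Alon and Kahale~\cite{AK}. Our positive result follows that scheme. The new points are that one convex program carries it out, and that the exact constant is reached, in a regime where the complement of the core is far denser than the percolation threshold. We know of no earlier evidence that the factor $\sqrt{\log d}$ is necessary, which is the content of our negative result.

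Tightness away from the ground truth was proved for phase synchronization in~\cite{BBS,ZB}, and triangle inequalities were shown to give tightness on stable instances of \texttt{Max-Cut} in~\cite{MMV}. Recent work~\cite{GFL} studies the loss of tightness with logarithmically many communities. Javanmard, Montanari and Ricci-Tersenghi~\cite{JMR} predicted, by methods of statistical physics, that the MLE breaks replica symmetry at constant $\lambda$. Our lower bound rests on the construction of Grigoriev~\cite{Grigoriev} and Schoenebeck~\cite{Schoenebeck}, in the version for linear codes due to Tulsiani~\cite{Tulsiani}; see~\cite{KMOW} for its general form. These results do not apply directly to a quadratic objective. We locate a hard constraint satisfaction problem inside the instance, among the nodes at which the MLE has a small field. A different lower bound, for pure noise on the complete graph, appears in~\cite{GJJPR}.

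\subsection{Notation}
We write $\|M\|$ for the spectral norm, $\1$ for the all-ones vector, and $\deg(i,S)$ for the number of edges from $i$ to a set $S$. The letters $c,C$ denote positive absolute constants that may change from line to line. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$; the parameters $d$ and $\eps$ may depend on $n$. We set $\beta=1-2\eps=\lambda/\sqrt d$.

All of our programs are invariant under the change of variables $x_i\mapsto z_ix_i$. In the proofs we therefore take $z=\1$, and call the coefficient matrix $J$.

\section{A simpler problem: $\ZZ_2$ Synchronization with gaussian noise}\label{sec:gauss}

We start with the model $Y=zz^T+\sigma W$, where $W$ is symmetric with independent standard gaussian entries, and $\lambda=\sqrt n/\sigma$. Diagonal entries are discarded. The Goemans--Williamson relaxation has the unique solution $zz^T$ with high probability when $\lambda^2\ge(2+o(1))\log n$, and below this level the MLE is no longer $z$~\cite[Section 2]{Bandeira}.

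Since we cannot guess the MLE, we will identify it in stages. Say that \eqref{eq:SDP} \emph{pins} a nonempty set $F$ to $x\in\{\pm1\}^F$ if every optimal $X$ has $X_{ij}=x_ix_j$ for all $i,j\in F$. A feasible $X$ is the Gram matrix of unit vectors $v_1,\dots,v_n$, and it stays feasible if a vector $v_i$ is replaced by $\pm v_j$. The next two lemmas hold for any symmetric $J$ with zero diagonal.

\begin{lemma}\label{lem:core}
Let $\CCC\subset[n]$ be nonempty and $\ell_i=\sum_{j\notin\CCC}|J_{ij}|$. Suppose that the submatrix of $J$ on $\CCC$ is within $s$, in spectral norm, of a multiple of $\1\1^T$, and that
\[
\sum_{j\in\CCC}J_{ij}>s+\ell_i+\max_{k\in\CCC}\ell_k\qquad\text{for all }i\in\CCC .
\]
Then \eqref{eq:SDP} pins $\CCC$ to $\1$.
\end{lemma}

\begin{proof}
Let $X$ be optimal. For $i\in\CCC$ put $a_i=\sum_{j\in\CCC}J_{ij}$ and $f_i=v_i-|\CCC|^{-1}\sum_{j\in\CCC}v_j$. Pick $o\in\CCC$ uniformly at random and replace every $v_i$, $i\in\CCC$, by $v_o$. Since $\sum_if_i=0$, the pairs inside $\CCC$ gain
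\[
\frac12\sum_{i<j}J_{ij}\|f_i-f_j\|^2\ge\frac12\sum_i(a_i-s)\|f_i\|^2 .
\]
By the triangle inequalities, the other pairs lose at most $\sum_i\ell_i(1-X_{io})$. Moreover, $\EE_o(1-X_{io})=\frac12(\|f_i\|^2+\EE_o\|f_o\|^2)$. The expected gain is thus at least $\frac12\sum_i(a_i-s-\ell_i-\max_k\ell_k)\|f_i\|^2$, which forces all $f_i$ to vanish.
\end{proof}

The second lemma is a classical persistency rule (see~\cite{HHS}), which the triangle inequalities make valid for the relaxation.

\begin{lemma}\label{lem:peel}
Suppose that \eqref{eq:SDP} pins $F$ to $x$, that $i\notin F$, and that $a=\sum_{j\in F}J_{ij}x_j$ satisfies $|a|>\sum_{j\notin F}|J_{ij}|$. Then it pins $F\cup\{i\}$, with $x_i=\operatorname{sign}(a)$.
\end{lemma}

\begin{proof}
In an optimal solution, $v_j=x_jv$ for all $j\in F$ and some $v$. By the triangle inequalities, replacing $v_i$ by $x_iv$ gains at least $(|a|-\sum_{j\notin F}|J_{ij}|)(1-x_i\langle v_i,v\rangle)$. Hence $v_i=x_iv$.
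\end{proof}

\begin{proposition}
If $\lambda\ge\sqrt{\log n}+6$ then, with high probability, \eqref{eq:SDP} has a unique solution, and it has rank one.
\end{proposition}

\begin{proof}
By the result quoted above we may assume $\lambda\le2\sqrt{\log n}$. Let $J=Y/\sigma$, $L=3\sqrt{\log n}$ and $B=\{i:\sum_jJ_{ij}<5\sqrt n\}$. With high probability all $|J_{ij}|\le L$, the matrix $J$ is within $3\sqrt n$ of a multiple of $\1\1^T$, and, by Markov's inequality, $|B|\le\sqrt n/\log n$.

Let $\CCC$ be the largest set with $\sum_{j\in\CCC}J_{ij}\ge4\sqrt n+2L(n-|\CCC|)$ for all $i\in\CCC$. It exists because the condition is preserved under unions, and it contains the complement of $B$. Lemma~\ref{lem:core} pins $\CCC$. Starting from $F=\CCC$, repeatedly add the smallest $i\notin F$ with $|\sum_{j\in F}J_{ij}x_j|>L(n-|F|)$, as Lemma~\ref{lem:peel} allows. Let $U$ be the set left over. It suffices to show that $U$ is empty.

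Fix a set $T$ of size $1\le t\le\sqrt n/\log n$, and run the same procedure without ever admitting a node of $T$. This reads no entry in the rows of $T$, and it gives the same result when $U=T$. In that case it produces a vector $x$ on $T^c$ with $\sum_jx_j\ge n-2\sqrt n/\log n$, such that
\[
\Big|\sum_{j\notin T}J_{ij}x_j\Big|\le Lt\qquad\text{for all }i\in T.
\]
Given $x$, these sums are independent gaussians. Their density on $[-Lt,Lt]$ is at most $n^{-1/2}e^{-(\lambda-1)^2/2}\le n^{-1}e^{-\sqrt{\log n}}$. Consequently
\[
\PP[U\ne\emptyset]\le o(1)+\sum_{t\ge1}\Big(\frac{en}t\Big)^t\Big(\frac{2Lt}n\,e^{-\sqrt{\log n}}\Big)^t=o(1).\qedhere
\]
\end{proof}

So the relaxation tolerates a noise level $\sqrt2$ times larger than the one at which exact recovery ends. The important step is the last one. For a node to stay unpinned its field must lie in a narrow window around zero, which is much less likely than its being negative.

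\section{Main Results}

We return to the model of Definition~\ref{def:model}.

\begin{theorem}\label{thm:tight}
There is an absolute constant $C$ such that, if
\[
\lambda\ge\sqrt{\log d}+C,
\]
then \eqref{eq:SDP} is tight with high probability. Moreover, it pins all but at most $2n/(\sqrt d\log d)$ nodes, and every connected component of the graph induced on the remaining nodes has at most one cycle.
\end{theorem}

A \emph{pseudo-expectation of degree $D$} is a linear functional $\pE$ on polynomials of degree at most $D$, taken modulo the relations $x_i^2=1$, such that $\pE1=1$ and $\pE f^2\ge0$ whenever $\deg f\le D/2$. The value $\SOS_D$ of the sum-of-squares relaxation is the maximum of $\pE H$. Degree $2$ is the Goemans--Williamson relaxation. Degree $4$ implies the triangle inequalities, because $\frac14(1+x_ix_j+x_jx_k+x_ix_k)$ equals its own square. Thus Theorem~\ref{thm:tight} applies to every $D\ge4$.

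\begin{theorem}\label{thm:gap}
There is an absolute constant $C$ such that, if $d\le n^{1/100}$ and
\[
C\le\lambda\le\sqrt{\log d}-1,
\]
then with high probability
\[
\SOS_D\ge\OPT+n\,e^{-\lambda^2}\qquad\text{for all }2\le D\le n/d^{16}.
\]
\end{theorem}

The proofs are in Section~\ref{sec:proofs}. We describe here the idea behind the second one. When $\chi$ is large, we show that at a near-optimal vector a fraction of order at least $\chi h/d$ of the nodes have local field at most $h$, for $h$ between $C\chi$ and $\sqrt d$. Take a set $T$ of nodes with field $O(\chi)$ and flip them at random. This costs $O(\chi)$ per node of $T$. A node with field $h\gg\chi$ rarely profits from following these flips, because the perturbation it receives is a sum of independent signs.

A pseudo-expectation, however, only has to make those signs pairwise independent. It can concentrate their variance on a rare event where the perturbation exceeds $h$. In this way each dyadic range of $h$ returns $c\chi$ per node of $T$, and a large enough number of ranges outweighs the cost. The argument never needs to know the value of $\OPT$.

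\section{Applications}

\subsection{Computing the maximum likelihood estimator}
Since $\OPT$ is an integer, in the range of Theorem~\ref{thm:tight} an approximate dual solution of \eqref{eq:SDP} determines it and proves the matching upper bound, in polynomial time. A maximizer can be recovered too.

\begin{corollary}
In the range of Theorem~\ref{thm:tight}, with high probability, an MLE can be computed in polynomial time from any optimal solution $X$ of \eqref{eq:SDP}.
\end{corollary}

\begin{proof}
Choose $o$ so that $F'=\{i:|X_{oi}|=1\}$ is largest. It contains the pinned set, which has more than $n/2$ nodes. By Lemma~\ref{lem:end} below, some MLE has $x_i=X_{oi}$ on $F'$. The remaining components have at most one cycle each, and are optimized by dynamic programming.
\end{proof}

\subsection{Graphs of logarithmic degree}
This is the regime of~\cite{ABBS,Bandeira}. For fixed $\eps$, exact recovery requires $\alpha(\sqrt{1-\eps}-\sqrt\eps)^2\ge1$ below. Tightness requires no such condition.

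\begin{corollary}
Let $d=\alpha\log n$, where $\alpha>0$ is constant.
\begin{enumerate}
\item For every fixed $\eps<\frac12$, \eqref{eq:SDP} is tight with high probability.
\item Let $(1-2\eps)^2d=\gamma\log\log n$ for a constant $\gamma>0$. If $\gamma>1$ then \eqref{eq:SDP} is tight with high probability. If $\gamma<1$ then, with high probability, the sum-of-squares relaxation of degree $n/(\log n)^{17}$ is not tight.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the two theorems with $\log d=\log\log n+O(1)$.
\end{proof}

\subsection{Graphs of bounded degree}
Both theorems allow $d$ and $\lambda$ to be fixed. Exact recovery is then impossible, as $G$ has isolated nodes. Still, \eqref{eq:SDP} finds $\OPT$ exactly above the threshold. Below it, relaxations of degree linear in $n$ are off by an amount linear in $n$. This happens although, for large $\lambda$, the MLE mislabels only a fraction $O(e^{-\lambda^2/2})$ of the nodes (compare Lemma~\ref{lem:ground}).

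\section{Proof of the main results}\label{sec:proofs}

Since $d\ge\lambda^2$, in both theorems we may assume that $\lambda$ and $d$ exceed any given absolute constant.

\subsection{Tightness}
We first dispose of the nodes that will remain unpinned.

\begin{lemma}\label{lem:end}
Suppose that \eqref{eq:SDP} pins $F$, and that each component of the graph induced on $U=F^c$ has at most one cycle. Then \eqref{eq:SDP} is tight. For every optimal $X$ and $o\in F$, the row $(X_{oi})_i$ is a convex combination of vectors $(x_ox_i)_i$ with $x$ an MLE.
\end{lemma}

\begin{proof}
The objective at $X$ is an affine function of its entries on the edges of the graph obtained by joining $o$ to all nodes of $G[U]$. This graph is planar, because $G[U]$ is outerplanar. The triangle inequalities imply the cycle inequalities, and these describe the cut polytope of any graph with no $K_5$ minor~\cite{BM}. So these entries are a convex combination of those of matrices $xx^T$, where $x$ takes the pinned values on $F$. Each such $x$ must be optimal.
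\end{proof}

Put $n_0=n/(\sqrt d\log d)$. The \emph{closure} of a set of nodes, in a given graph, is obtained by repeatedly adding a node with more than $\sqrt d/2$ neighbors in the current set.

\begin{lemma}\label{lem:global}
There is an absolute constant $K\ge0$ such that, if $\lambda\ge\lambda_0:=\sqrt{\log d}+K+7$, the following hold with high probability.
\begin{enumerate}
\item The submatrix of $J$ on the nodes of degree at most $2d$ is within $K\sqrt d$ of a multiple of $\1\1^T$.
\item The set $B_0=\{i:\sum_jJ_{ij}<(K+6)\sqrt d\text{ or }\deg(i)>\frac32d\}$ has at most $n_0$ nodes.
\item Every set $S$ with $|S|\le10n_0$ spans at most $|S|\sqrt d/10$ edges. In particular, if $|S|\le3n_0$, its closure in any subgraph of $G$ has at most $2|S|$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chernoff's bound, $\PP[\deg(i)>\frac32d]\le e^{-d/10}$ and $\PP[i\in B_0]\le Cd^{-1/2}e^{-\sqrt{\log d}}$. The number of nodes with either property has variance $O(nd)$. So at most $n/d$ nodes have degree above $\frac32d$, and (2) holds, by Chebyshev's inequality if $d\le n^{1/4}$ and by Markov's otherwise.

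For (1) we use the following form of~\cite[Theorem 1.1]{LLV}, which extends~\cite{FO}. In an Erd\H{o}s--R\'enyi graph of expected degree at most $d$, with high probability, whenever deleting at most $10n/d$ nodes leaves maximum degree at most $2d$, the remaining adjacency matrix is within $C\sqrt d$ of the corresponding submatrix of the expectation. Apply this to the positive and to the negative edges.

The first claim in (3) fails with probability at most
\[
\sum_{1\le s\le10n_0}\Big[\frac{en}s\Big(\frac{5es\sqrt d}n\Big)^{\sqrt d/10}\Big]^s=o(1).
\]
If the closure added $|S|$ nodes, some $2|S|$ nodes would span at least $|S|\sqrt d/2$ edges.
\end{proof}

Let the \emph{core} $\CCC$ be the largest set all of whose nodes $i$ satisfy
\begin{equation}\label{eq:core}
\deg(i)\le2d,\qquad \deg(i,\CCC^c)\le\sqrt d,\qquad \sum_{j\in\CCC}J_{ij}-\deg(i,\CCC^c)\ge(K+2)\sqrt d .
\end{equation}
These conditions are preserved under unions. On the event of Lemma~\ref{lem:global}, the complement of the closure of $B_0$ satisfies them, so $|\CCC^c|\le2n_0$, and Lemma~\ref{lem:core} pins $\CCC$ to $\1$. Starting from $F=\CCC$, repeatedly add the smallest node to which Lemma~\ref{lem:peel} applies. Let $U$ be the set left over.

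\begin{lemma}\label{lem:comp}
Let $\mathcal A$ be the event of Lemma~\ref{lem:global}, and let $T$ be a set of size $1\le t\le2n_0$. Put $u_i=\deg(i,T)$. With $\alpha=Ce^{-\sqrt{\log d}}$,
\[
\PP\big[\mathcal A,\ T\text{ is a component of }G[U]\ \big|\ G[T]\big]\le\Big(\frac\alpha d\Big)^t\prod_{i\in T}(2u_i+1).
\]
\end{lemma}

\begin{proof}
Run the procedure without ever admitting a node of $T$. This gives a core $\CCC_T$ and a pinned set $F_T$ with values $x$. They depend on the unsigned graph and on the signs of the edges disjoint from $T$, and on nothing else. If $T$ is a component of $G[U]$ then the two procedures agree, and
\begin{equation}\label{eq:stuck}
\Big|\sum_{j\in F_T}J_{ij}x_j\Big|\le u_i\qquad\text{for all }i\in T.
\end{equation}
Put $r_i=\deg(i,\CCC_T)$ and $\ell_i=\deg(i)-r_i$.

We first show that the $\ell_i$ are small on average. Let $B_T$ be the closure, in $G-T$, of the set of $i\notin T$ with $\sum_{j\notin T}J_{ij}<(K+5)\sqrt d$ or $\deg(i,T^c)>\frac32d$. Let $T'$ be the closure of $T$ in $G-B_T$. The complement of $B_T\cup T'$ satisfies \eqref{eq:core}, so it is contained in $\CCC_T$. Also, $B_T$ lies in the closure of $B_0\cup T$ in $G$. Thus on $\mathcal A$ we have $|B_T|\le6n_0$ and $|T'|\le2t$. As $B_T$ is determined by $G-T$, the probability that $|B_T|\le6n_0$ and more than $t\sqrt d$ edges join $T$ to $B_T$ is at most $e^{-t\sqrt d}$. Outside this event, Lemma~\ref{lem:global}(3) applied to $T'$ gives, on $\mathcal A$,
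\begin{equation}\label{eq:ell}
\sum_{i\in T}\ell_i\le2t\sqrt d .
\end{equation}

Next, let $\beta_0=\lambda_0/\sqrt d$, and let $S$ be a sum of $r$ independent signs of mean $\beta\ge\beta_0$. We claim that for $\ell\ge0$ and every integer $s\le\ell$,
\begin{equation}\label{eq:point}
\PP[S=s]\le\frac C{\sqrt d}\exp\Big(-\frac{\lambda_0^2}2+\frac{2\lambda_0^2(d-r)_+}d+2\beta_0\ell\Big).
\end{equation}
If $\ell\ge\beta_0r$, the right side exceeds $1$. Otherwise the left side is decreasing in $\beta\ge\beta_0$, and at $\beta_0$ it equals
\[
2^{-r}\binom r{(r+s)/2}(1-\beta_0^2)^{r/2}e^{s\operatorname{artanh}\beta_0}\le\frac{C}{\sqrt{r+1}}\,e^{-\beta_0^2r/2+2\beta_0\ell}.
\]
The claim follows because $(r+1)^{-1/2}\le2d^{-1/2}e^{\lambda_0^2(d-r)_+/d}$.

Condition on everything except the signs of the edges between $T$ and $\CCC_T$. For each $i$, \eqref{eq:stuck} confines a sum of $r_i$ of these signs to at most $2u_i+1$ given integers, none larger than $\ell_i$. The sums are independent. We use \eqref{eq:point}, \eqref{eq:ell} and $(d-r_i)_+\le(d-\deg(i,T^c))_++\ell_i$ to bound the conditional probability by
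\[
\prod_{i\in T}(2u_i+1)\frac C{\sqrt d}\exp\Big(-\frac{\lambda_0^2}2+4\lambda_0+\frac{2\lambda_0^2(d-\deg(i,T^c))_+}d\Big).
\]
The degrees $\deg(i,T^c)$ are independent binomials of mean at least $d-\sqrt d$, so the last term contributes a bounded factor per node in expectation. Finally $e^{-\lambda_0^2/2+4\lambda_0}\le Cd^{-1/2}e^{-\sqrt{\log d}}$, and $e^{-t\sqrt d}$ is absorbed by increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
By Lemma~\ref{lem:end}, it suffices to exclude components $T$ of $G[U]$ with $t$ nodes and $m\ge t+1$ edges. We have $\prod_i(2u_i+1)\le(1+4m/t)^t\le M^te^{4m/M}$ for $M=4(1+td/n)$. Hence this product has expectation at most $(CM)^t$, even conditionally on the presence of $t+1$ given edges.

For $t\le n/d$, we sum Lemma~\ref{lem:comp} over $T$, a spanning tree of $T$, and two more edges. For $t>n/d$ we sum over $T$ only. The expected number of such components on $\mathcal A$ is at most
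\[
\sum_{t\le n/d}\frac{n^t}{t!}\,t^{t+2}\Big(\frac dn\Big)^{t+1}\Big(\frac{C\alpha}d\Big)^t+\sum_{t>n/d}\Big(\frac{en}t\Big)^t\Big(\frac{C\alpha t}n\Big)^t\le\frac{C\alpha d}n+(C\alpha)^{n/d}.
\]
This tends to $0$, since $C\alpha<\frac12$ and $\alpha\to0$ when $d\to\infty$.
\end{proof}

\subsection{Near-optimal vectors}
From now on we assume the hypotheses of Theorem~\ref{thm:gap}. Put
\[
\rho=e^{-\lambda^2/2},\qquad\chi=\rho\sqrt d,\qquad\tau=\sqrt d/\lambda .
\]
Then $\chi\ge e^{\sqrt{\log d}-1}$ is larger than any fixed power of $\log d$, and $\rho$ is smaller than any fixed power of $1/\lambda$.

We work in the Poisson version of the model, where each pair carries independent Poisson numbers of positive and negative edges, of means $(1\pm\beta)d/2n$, and $J_{ij}$ is their difference. For a Poisson process $\eta$ of intensity $\mu$ we use Mecke's formula and the Poincar\'e inequality~\cite{LP}:
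\[
\EE\sum_{e\in\eta}f(e,\eta)=\int\EE f(e,\eta+e)\,d\mu(e),\qquad\operatorname{Var}f(\eta)\le\int\EE\big(f(\eta+e)-f(\eta)\big)^2d\mu(e).
\]

Bernstein's inequality and a union bound show that the following hold with probability $1-Ce^{-n/d^2}$. For all $\varphi\in[d^{-2},1]$, with $L=\log(e/\varphi)$, all sets $S$ and all $x\in\{\pm1\}^n$,
\begin{align}
\Big|\sum_{i<j\in S}J_{ij}x_ix_j\Big|&\le C\varphi n\big(\beta d\varphi+\sqrt{d\varphi L}+L\big)&&\text{if }|S|\le\varphi n,\label{eq:inside}\\
\sum_{i\in S,\,j\notin S}J_{ij}&\ge\varphi n\big(\beta d/2-C\sqrt{dL}-CL\big)&&\text{if }|S|=\varphi n\le n/2.\label{eq:across}
\end{align}
Indeed, there are at most $e^{2\varphi nL}$ choices of $S$ and of the signs on it, and the two sums have variances at most $d\varphi^2n$ and $d\varphi n$.

Let $\mathcal X=\{x\in\{\pm1\}^n:\sum_ix_i\ge0\}$. The next lemma uses the order statistics of the local fields, in the manner of Fei and Chen~\cite{FC}.

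\begin{lemma}\label{lem:ground}
There is an event $\mathcal G$ of probability at least $1-d^{-10}$ on which $\OPT\le H(\1)+Cn\chi/\lambda^2$, and every $x\in\mathcal X$ with $H(x)\ge\OPT-n/d^2$ has at most $Cn\rho/\lambda$ negative entries.
\end{lemma}

\begin{proof}
Let $Z=\sum_i(\tau-h_i(\1))_+$ and $\theta=\operatorname{artanh}\beta$. Comparing $h_i(\1)$ with the difference of two Poisson variables of equal means gives $\PP[h_i(\1)=s]\le C\rho e^{\theta s}/\sqrt d$. As $1\le\theta\tau\le2$, it follows that $\EE Z\le Cn\rho\tau^2/\sqrt d=Cn\chi/\lambda^2$. Also $\operatorname{Var}Z\le2nd$. Let $\mathcal G$ be the event that $Z\le Cn\chi/\lambda^2$, for a larger $C$, and that \eqref{eq:inside} and \eqref{eq:across} hold.

Let $x$ be as in the statement, with negative set $S$ of size $\varphi n$. Then
\[
\frac n{2d^2}\ge\frac{H(\1)-H(x)}2=\sum_{i\in S,\,j\notin S}J_{ij}\ge\varphi n\tau-Z-2\sum_{i<j\in S}J_{ij}.
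\]
Suppose that $\varphi\ge d^{-2}$. Then \eqref{eq:across} gives $\varphi\le e^{1-c\lambda^2}$, and so \eqref{eq:inside} bounds the last term by $\varphi n\tau/4$. Hence $\varphi n\tau\le2Z$, which is the second claim, and $H(x)\le H(\1)+2Z$. If $\varphi<d^{-2}$, the second claim is trivial and \eqref{eq:inside} gives $H(x)\le H(\1)+2Z+n$.
\end{proof}

To break ties, let $\xi_i$ be independent and uniform on $[-\frac1{10n},\frac1{10n}]$. For $b\in\ZZ^n$, let $x^b$ be the maximizer over $\mathcal X$ of $H(x)+\langle b+\xi,x\rangle$. It is almost surely unique, and
\begin{equation}\label{eq:near}
H(x^b)\ge\OPT-2\|b\|_1-1.
\end{equation}

\begin{lemma}\label{lem:pivot}
Let $b$ be fixed with $\|b\|_1\le10d$, let $s=\pm1$, and let $k$ be a uniformly random node. Then $\PP[x^{b+se_k}\ne x^b]\le C\chi/d$.
\end{lemma}

\begin{proof}
Add to the graph a uniformly random edge $kl$ with a random sign $w$ of mean $\beta$. Let $\pi$ be the probability that this changes $x^b$. When it does, $wx_kx_l$ changes from $-1$ to $+1$. Mecke's formula gives
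\[
\EE H(x^b)=\frac{d(n-1)}2\big(\beta\,\EE[x_k^bx_l^b]+2\pi\big).
\]
By Lemma~\ref{lem:ground} and \eqref{eq:near}, $\EE[x^b_kx^b_l]\ge1-C\rho/\lambda$, and the left side is at most $\frac12d(n-1)\beta+Cn\chi/\lambda^2$. (The complement of $\mathcal G$ contributes $O(nd^{-4})$, by Cauchy--Schwarz.) Since $\beta\rho/\lambda=\chi/d$, we obtain $\pi\le C\chi/d$.

Now suppose that $x'=x^{b+se_k}$ differs from $x^b$. Then $x'_k=s=-x^b_k$, and a bonus of $2$ suffices for $x'$ to overtake $x^b$. So the edge $kl$ changes $x^b$ whenever $w=s$ and $x'_l=x^b_l=1$. On $\mathcal G$, this has conditional probability at least $\frac18$.
\end{proof}

\subsection{Nodes with small local field}
A \emph{star} is a finite collection of signed edges from a new node $0$ to $[n]$. We associate with it the vector $b=\sum se_k$, where the sum is over its edges, $k$ is the endpoint and $s$ the sign. Under the law $P$, a star has a Poisson$(d)$ number of edges with uniform endpoints and signs of mean $\beta$. The law $Q$ is the same with unbiased signs. Stars are independent of $G$ and $\xi$.

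In the next proof, $h^+-h^-$ is the reaction field of Thouless, Anderson and Palmer~\cite{TAP}. The point is that it is only $O(\chi)$.

\begin{lemma}\label{lem:soft}
There are absolute constants $0<\kappa\le1\le C_0$ with the following property. Let $b$ come from a star with law $Q$, and let $C_0\chi\le h\le\sqrt d$. With probability at least $\frac45$,
\begin{equation}\label{eq:soft}
\#\{i\in[n]:h_i(x^b)\le h\}\ge\kappa\,n\chi h/d .
\end{equation}
\end{lemma}

\begin{proof}
Write $x^\pm=x^{\pm b}$, $h^\pm=\langle b,x^\pm\rangle$ and $h^0=\langle b,x^0\rangle$. By optimality, $h^-\le h^0\le h^+$. Mecke's formula for the star and Lemma~\ref{lem:pivot} give
\[
\EE h^+=d\,\EE\big[s\,x_k^{b+se_k}\big]=d\big(\EE[s\,x_k^b]+2\PP[x^{b+se_k}\ne x^b]\big)\le C\chi,
\]
because $s$ is unbiased and $\PP[\|b\|_1>10d]\le e^{-d}$. By symmetry, $\EE(h^+-h^-)\le C\chi$.

Let $M=\lceil12\sqrt d\rceil$ and let $k_1,\dots,k_M$ be independent uniform nodes. For $|m|\le M$, add to the star $|m|$ edges of sign $\operatorname{sign}(m)$, with endpoints $k_1,\dots,k_{|m|}$. Call the resulting vector $b_m$. For an absolute constant $C_1\ge1$, the following hold together with probability at least $0.9$:
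\begin{enumerate}
\item[(a)] $\mathcal G$ holds, the star has at most $d/2+10\sqrt d$ edges of each sign, and $|h^0|\le10\sqrt d$;
\item[(b)] $|\langle b,\1-x^0\rangle|\le\tau$;
\item[(c)] $h^+-h^-\le C_1\chi$;
\item[(d)] $x^{b_m}=x^+$ and $x^{-b_m}=x^-$ for all $|m|\le M$;
\item[(e)] at most $C_1\chi$ of the $k_j$ are negative entries of $x^+$ or of $x^-$.
\end{enumerate}
Indeed, (a) and (b) follow from Chebyshev's inequality; given $G$ and $\xi$, on $\mathcal G$, the sum in (b) has variance at most $Cd\rho/\lambda$. Items (c) and (e) follow from Markov's inequality and Lemma~\ref{lem:ground}. By Lemma~\ref{lem:pivot}, (d) fails with probability at most $CM\chi/d\le C\rho$.

Take $C_0=16C_1$. Suppose that \eqref{eq:soft} fails with probability more than $\frac15$. Then, with probability at least $0.1$, it fails while (a)--(e) hold. In that case $|h^+|\le11\sqrt d$, so at least $h/5$ values of $m\in[-M,M]$ have $h^++m\in[h/2,3h/4]$. For each of them,
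\[
\langle b_m,x^+\rangle\le h^++m+2C_1\chi\le h,\qquad\langle b_m,x^-\rangle\ge h^++m-3C_1\chi\ge1,
\]
and $\langle b_m,\1\rangle\ge h^++m-C_1\chi-\tau\ge-\tau$.

Let $\mathcal S$ be the set of triples ($G$, $\xi$, star) for which, writing $b'$ for the vector of the star,
\begin{itemize}
\item $\mathcal G$ holds, and \eqref{eq:soft} fails for $b'$;
\item $\langle b',x^{b'}\rangle\le h$ and $\langle b',x^{-b'}\rangle\ge1$;
\item $\langle b',\1\rangle\ge-\tau$, and the numbers $N_\pm$ of edges of each sign are at most $d/2+23\sqrt d$.
\end{itemize}
If $Q_m$ is the law of the $m$-th enlarged star, we have shown that $\sum_{|m|\le M}Q_m(\mathcal S)\ge h/50$. On $\mathcal S$ the densities satisfy
\[
\frac{dQ_m}{dQ}\le\Big(\frac{\max N_\pm}{d/2}\Big)^{|m|}\le C,\qquad\frac{dP}{dQ}=(1-\beta^2)^{(N_++N_-)/2}e^{\theta\langle b',\1\rangle}\ge c\rho .
\]
Therefore
\begin{equation}\label{eq:PS}
P(\mathcal S)\ge c\rho h/\sqrt d=c\chi h/d,
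\end{equation}
where $c$ does not depend on $\kappa$.

Under $P$, the graph $G$ together with the star is an exchangeable random graph on $n+1$ nodes. Let $x^*$ be its optimal vector with nonnegative sum, with ties broken by $\xi$ and an independent $\xi_0$. Let $N$ be the number of nodes with local field at most $h$ at $x^*$. On $\mathcal S$, Lemma~\ref{lem:ground} shows that $x^*$ restricts to a vector in $\mathcal X$, so it is $(x^{b'},+1)$ or $(x^{-b'},-1)$. The second is excluded, since flipping node $0$ would improve it. Thus node $0$ is counted by $N$. The star changes at most $2d$ other fields, so
\[
N\le\kappa n\chi h/d+2d+1\le\nu:=2\kappa n\chi h/d
\]
for large $n$. By exchangeability,
\[
P(\mathcal S)\le\frac{\EE[N1_{N\le\nu}]}{n+1}\le2\kappa\chi h/d .
\]
For small $\kappa$ this contradicts \eqref{eq:PS}.
\end{proof}

\subsection{The pseudo-expectation}
Let $R=\lceil2000(C_0+2)/\kappa\rceil$, an absolute constant. Put
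\[
h_{(r)}=2^rC_0\chi\quad(0\le r\le R),\qquad k=32h_{(R)} .
\]
For large $\lambda$ we have $h_{(R)}\le\sqrt d$, and $k/\chi^2$ is as small as we please. By Lemma~\ref{lem:soft} and Markov's inequality, with probability at least $1-\frac15-\frac4{15}>\frac12$, \eqref{eq:soft} holds at $h_{(0)}$ and at $h_{(r)}$ for at least $R/4$ values $r\in\{1,\dots,R\}$. We call these values \emph{good}, and we write $x=x^b$. By \eqref{eq:near}, we may assume $H(x)\ge\OPT-21d$.

With high probability $G$ also satisfies \eqref{eq:inside} and the following.
\begin{enumerate}
\item[(i)] At most $n/d$ nodes lie on a cycle of length at most $22$, where a double edge counts as a cycle.
\item[(ii)] With $W_0=n/d^{15}$, every set of $v\le2W_0$ nodes spans at most $13v/12$ edges.
\item[(iii)] For every set $T$ of size $t=\lceil kn/d\rceil$, at most $100n(\log d)/d$ nodes outside $T$ have fewer than $k/2$ edges to $T$.
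\end{enumerate}
The expected count in (i) is $O(d^{22})$. Item (ii) fails with probability at most $\sum_{v\le 2W_0}(C(vd^{13}/n)^{1/12})^v=o(1)$. For (iii), a fixed set of $s=\lceil100n(\log d)/d\rceil$ nodes has at most $sk/2$ edges to a fixed $T$ with probability at most $e^{-sk/8}$, and there are at most $(ed)^{s+t}\le e^{sk/16}$ choices of the two sets.

\begin{lemma}\label{lem:gain}
Under these conditions, $\SOS_D\ge H(x)+\chi t$ for all $2\le D\le n/d^{16}$.
\end{lemma}

\begin{proof}
\emph{Choice of nodes.} We only use nodes that are on no cycle of length at most $22$. Choose a set $T$ of $t$ nodes with $h_i(x)\le h_{(0)}$. For each good $r$, in increasing order, choose a set $V_r$ of $\lceil\kappa n\chi h_{(r)}/4d\rceil$ unused nodes that have $h_j(x)\le h_{(r)}$ and at least $k/2$ neighbors in $T$. This is possible by \eqref{eq:soft}, (i) and (iii), because the sizes grow geometrically and $\chi^2\gg k+\log d$. We call the nodes of $T$ \emph{variables}, and those of the $V_r$ \emph{rows}.

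Let $q_r$ be the power of two in $[8h_{(r)},16h_{(r)})$ and let $B_r=\lfloor k/2q_r\rfloor$. Then $k/(64h_{(r)})\le B_r\le q_r/2$. For each row $j\in V_r$, choose $B_r$ disjoint \emph{blocks} of $q_r-1$ neighbors in $T$. Index the variables of each block by the nonzero vectors $a$ of $\mathbb F_2^{\log_2q_r}$.

We attach a sign $\sigma_i$ to each variable. In a block of row $j$, the \emph{literal} of $i$ is $\omega_{ij}=J_{ij}x_ix_j\sigma_i\in\{\pm1\}$. The intended law of the literals in a block is that of $((-1)^{\langle a,w\rangle})_a$, with $w$ uniform. They sum to $q_r-1$ with probability $1/q_r$, and to $-1$ otherwise.

Define $f_i=(1+\sigma_i)/2$ for variables. For a row $j$, let $f_j=1$ if in at least one of its blocks all literals are $+1$, and $f_j=0$ otherwise. Let $f_i=0$ for all other nodes, and $y_i=x_i(1-2f_i)$. Each $y_i$ is a $\pm1$-valued polynomial in $\sigma$ of degree at most $k/2$, and
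\begin{equation}\label{eq:flip}
H(y)-H(x)=-2\sum_ih_i(x)f_i+4\sum_{i<j}J_{ij}x_ix_jf_if_j .
\end{equation}

\emph{Construction.} A \emph{word} of a block is a subset whose indices sum to zero. A nonempty word has at least three elements. Under the intended law, the product of the literals in a subset is $1$ if the subset is a word, and has mean zero otherwise.

A \emph{derivation} chooses one word in each block. Its \emph{weight} $W$ is the total size of the words, its \emph{sum} is their symmetric difference, and its \emph{sign} is the product of $J_{ij}x_ix_j$ over all chosen pairs of a variable $i$ and a row $j$. Derivations form a group, on which the sum and the sign are homomorphisms.

If $W\le W_0$, the sum has at least $W/6$ elements. To see this, note that the $W$ chosen edges meet at most $W/3$ rows. By (ii) they meet $v\ge(\frac{12}{13}-\frac13)W$ variables, and at least $2v-W\ge W/6$ of these are met exactly once.

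For $S\subset T$ with $|S|\le W_0/12$, there is therefore at most one derivation with sum $S$ and weight at most $W_0/2$. Let $\pE\prod_{i\in S}\sigma_i$ be its sign if it exists, and $0$ otherwise. On sets of size at most $W_0/24$, write $S\sim S'$ if $S\triangle S'$ has such a derivation. Adding two such derivations gives one of weight at most $W_0$, hence of weight at most six times the size of its sum. So $\sim$ is an equivalence relation, along which signs multiply. The moment matrix is then block diagonal, with blocks of the form $uu^T$. Thus $\pE$ is a pseudo-expectation of degree $\lfloor W_0/12\rfloor$ in $\sigma$. As $k\le32\sqrt d$, it induces one of degree at least $n/d^{16}$ in $y$.

\emph{Local marginals.} Let $N(i)=\{i\}$ for a variable, and let $N(j)$ be the union of its blocks for a row. Let $i$ and $j$ be adjacent chosen nodes. We claim that a derivation of weight at most $W_0/2$ whose sum lies in $N(i)\cup N(j)$ uses no row other than $i$ and $j$.

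If it does, discard the words of $i$ and $j$; the sum still lies in $N(i)\cup N(j)$. Take the remaining chosen edges, and join each variable of degree one, other than $i$ and $j$, to a row among $i,j$ whose blocks contain it. In the resulting subgraph, apart from $i$ and $j$, variables have degree at least $2$ and rows have degree at least $3$. If it has $E$ edges, (ii) gives
\[
E\le\frac{13}{12}\Big(\frac E2+\frac E3+2\Big),
\]
so $E\le22$, and it is a forest. A forest with a node of degree at least $3$ has at least three leaves, but only $i$ and $j$ can be leaves. This proves the claim.

Since the chosen nodes lie on no triangle, $N(i)$ and $N(j)$ are disjoint unless one of $i,j$ belongs to a block of the other. So on $N(i)\cup N(j)$, the functional $\pE$ is a true expectation: the blocks are independent and have the intended law, and any other variable is an independent uniform sign.

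\emph{Value.} Put $m_i=\pE f_i$. Then $m_i=\frac12$ on $T$ and $0\le m_j\le B_r/q_r$ on $V_r$. For adjacent nodes, $\pE f_if_j=m_im_j$ unless one of them, say $i$, lies in a block of the other. In that case $\pE f_if_j=m_im_j+\frac12\pE\sigma_if_j$. For $j\in V_r$, the sum of the literals has mean zero and equals $-B_r$ when $f_j=0$. Hence
\[
\pE\Big[f_j\sum_{i\in N(j)}\omega_{ij}\Big]=B_r\Big(1-\frac1{q_r}\Big)^{B_r}\ge\frac{B_r}2 .
\]
Inserting this in \eqref{eq:flip},
\[
\pE H(y)-H(x)\ge\sum_{r\text{ good}}|V_r|\Big(B_r-\frac{2h_{(r)}B_r}{q_r}\Big)-h_{(0)}t+4\sum_{i<j}J_{ij}x_ix_jm_im_j .
\]
Each good $r$ contributes at least $\frac34|V_r|B_r\ge\kappa\chi t/500$.

For the last term, note that $\sum_im_i\le t/2+\sum_r|V_r|B_r/q_r\le t$. Form a random set $S$ by including each $i$ independently with probability $m_i$. It has at most $2t$ nodes except with probability $e^{-t/3}$. Averaging \eqref{eq:inside} over $S$ bounds the last term in absolute value by
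\[
Ct\big(\beta k+\sqrt{k\log d}+\log d\big)\le\chi t .
\]
Altogether, the gain is at least $(R\kappa/2000-C_0-1)\chi t\ge\chi t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $\SOS_D$ is nonincreasing in $D$, take $D=\lfloor n/d^{16}\rfloor$ and let $\Gamma=\SOS_D-\OPT$. We have $\chi t\ge32n\chi^2/d=32n\rho^2$ and $n\rho^2\ge n/d$. By Lemma~\ref{lem:gain}, in the Poisson model, $\Gamma\ge4n\rho^2$ with probability at least $\frac12$ for large $n$.

One edge changes $\Gamma$ by at most $2$, so $\operatorname{Var}\Gamma\le2nd=o(n^2/d^2)$. Hence $\Gamma\ge2n\rho^2$ with high probability. Finally, the Poisson model can be coupled with that of Definition~\ref{def:model} so that they differ in $O(d^2)=o(n/d)$ edges in expectation. Thus $\Gamma\ge n\rho^2=ne^{-\lambda^2}$ with high probability in the original model.
\end{proof}

\section{Conclusion and future directions}

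For $\ZZ_2$ Synchronization, exact recovery is not the natural limit of convex relaxation. Tightness persists until nodes with vanishing local field become numerous enough to interact. Beyond that point it cannot be restored by raising the degree of the relaxation, even to $n/d^{16}$.

We have not treated minimum bisection in the Stochastic Block Model. We expect the same threshold there, but the balance constraint couples the nodes of small field and needs further arguments. Theorem~\ref{thm:gap} also leaves out dense graphs and small $\lambda$. In particular, we do not prove that the noise level in Section~\ref{sec:gauss} is optimal. It would be interesting to know whether the transition in fact occurs within a window $\lambda^2=\log d+O(1)$, as \eqref{eq:chi} suggests.

Finally, Theorem~\ref{thm:gap} concerns the sum-of-squares hierarchy only. Whether any polynomial time algorithm can find the exact MLE below $\lambda=\sqrt{\log d}$, possibly without certifying it, remains open.

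\end{document}
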